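# A Nearly Quartic Kernel for Chordal Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chordal Vertex Deletion (ChVD) asks whether a graph can be made chordal by deleting at most $k$ vertices. We give a deterministic kernel with $O(k^4\log^8k)$ vertices, improving the previous bound of $O(k^{12}\log^{10}k)$. We also compress ChVD to $O(k^4\log^{10}k)$ bits, and show that $O(k^{3-\varepsilon})$ bits are impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1 Introduction

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. In ChVD we are given a graph $G$ and an integer $k$, and ask whether at most $k$ vertices meet all holes. A *kernel* is a polynomial-time algorithm that replaces $(G,k)$ by an equivalent instance whose size is bounded in terms of $k$. A *compression* is defined likewise, except that its output may be an instance of another problem.

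Marx [10] proved that ChVD is fixed-parameter tractable and asked for a polynomial kernel. Jansen and Pilipczuk [8] found one with $O(k^{161}\log^{58}k)$ vertices, and expected the optimal size bound to have degree at most ten. Agrawal, Lokshtanov, Misra, Saurabh and Zehavi [1] reached $O(k^{12}\log^{10}k)$ and left that question open. To our knowledge theirs is the best bound so far, and the best lower bound is $k^{2-\varepsilon}$ bits, which follows from work of Dell and van Melkebeek [6].

**Results.** Our main result lowers the exponent from twelve to four.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that transforms an instance $(G,k)$ of ChVD into an equivalent instance $(G',k')$ with $k'\le k$ and $O(k^4\log^8k)$ vertices.*

Even the adjacency matrix of $G'$ has only $O(k^8\log^{16}k)$ bits, so the expectation of [8] holds for both measures of size. Most of this matrix is not needed to determine the answer.

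**Theorem 2.** *ChVD has a deterministic compression with $O(k^4\log^{10}k)$ bits.*

**Theorem 3.** *For every $\varepsilon>0$, ChVD has no compression with $O(k^{3-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Under this assumption the optimal exponent for compression lies between three and four. We do not determine it.

**Techniques.** We start from three ingredients of earlier kernels:

- forced pairs, and the gadget that removes them [8];
- for each modulator vertex, a small hitting set that avoids it [1, 8];
- running an approximation algorithm on an instance that is already kernelized [1].

Keeping the vertices that reach farthest in a clique tree is an idea from [8, 10]. The earlier kernels bound cliques, components and paths separately, and multiply the bounds. We instead charge everything to a family of about $k^3$ triples of vertices. We then shorten long paths by edge contractions, retaining a nearly linear number of vertices. The lower bound arranges its input instances in a table, in the style of Dell and Marx [5].

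**Related work.** ChVD can be solved in time $2^{O(k\log k)}n^{O(1)}$ [4] and approximated within a factor $O(\log^2n)$ [2]. Holes have the Erdős–Pósa property [9].

**Organization.** Section 2 fixes notation and Section 3 outlines the kernel. Sections 4–8 prove Theorem 1. Sections 9 and 10 prove Theorems 2 and 3.

## 2 Preliminaries

A vertex set *sees* a vertex if it contains a neighbor of that vertex. Two sets are *anticomplete* if they are disjoint and no edge joins them.

**Observation 1.** If two nonadjacent neighbors of $c$ are joined by a walk whose interior avoids $N[c]$, then some hole consists of $c$ and vertices of this walk.

Chordal graphs are closed under vertex deletion and edge contraction. By Observation 1, every chordal graph $F$ has the following properties.

- **(C1)** For each component $D$ of $F-N[c]$, the set $N(D)$ is a clique. In particular, the second vertices of the induced paths from $c$ to a fixed nonneighbor form a clique.
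- **(C2)** A vertex outside an induced path that is adjacent to both of its ends is adjacent to all of its vertices.
- **(C3)** Two anticomplete connected sets cannot both see the same two nonadjacent vertices outside them.

We use two algorithms as black boxes: the polynomial kernel of [8], which does not increase $k$, and the deterministic $O(\log^2n)$-approximation for vertex-weighted ChVD of [2].

**Tree models.** A chordal graph $H$ has a *tree model*: a rooted tree $T$ and subtrees $T_v$, for $v\in V(H)$, such that two vertices are adjacent exactly when their subtrees meet [7]. We say that $v$ *contains* a node or an edge if $T_v$ does. The *bag* of a node is the set of vertices containing it, and $\operatorname{adh}(e)$ is the set of vertices containing the edge $e$. Every clique lies in a bag, so we may attach a new leaf whose bag is any given clique. We use two standard facts.

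- **(T1)** The subtrees of a connected vertex set form a subtree. Conversely, if we choose a vertex of $\operatorname{adh}(e)$ for every edge $e$ of a path in $T$, we obtain a connected set meeting the bags of both ends of the path.
- **(T2)** Let $v_0,\dots,v_r$ be an induced path and $0<i<r$. The minimal path between $T_{v_{i-1}}$ and $T_{v_{i+1}}$ has at least one edge. Its edges lie in $T_{v_i}$ and in no other $T_{v_j}$, and it is part of every path from $T_{v_0}$ to $T_{v_r}$.

For $I\subseteq V(H)$, an *$I$-lane* is a directed path of $T$ such that every vertex of $I$ containing one of its edges also contains its first node. A subpath of an $I$-lane is an $I$-lane.

**Observation 2.** Let $F$ be a subtree of $T$ with $\ell$ leaves, and let $p$ be a node of $T$. Suppose that all but $j$ of the vertices of $I$ containing an edge of $F$ contain $p$. Then $E(F)$ can be partitioned into $O(\ell+j)$ $I$-lanes.

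*Proof.* Cut $F$ at its branch nodes and at its node closest to $p$. For each exceptional vertex $v$, also cut at the node of $T_v\cap F$ closest to $p$. Direct all pieces away from $p$. ∎

## 3 Informal description of the kernelization

We compute a modulator $M$ of size $m=O(k\log^2k)$ and a tree model of $H=G-M$. A vertex $v$ of $H$ serves a hole by covering a path of the tree. By Observation 1, other vertices covering this path can replace $v$, provided they are nonadjacent to one fixed vertex $c$ of the hole. The reduction has three phases.

1. We find $O(m^3)$ lanes, each tied to a vertex $c$, that capture all the replacements we need.
2. We cut the lanes into segments. Among the vertices not confined to one segment, we keep $O(k\log m)$ per lane.
3. Inside a segment, a minimum solution makes at most two cuts. Moving a cut past the end of a kept vertex costs at most one deletion. This lets us contract the segment until its size is nearly linear in the number of such ends.

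## 4 Annotated Chordal Vertex Deletion

An *annotated instance of order $m$* consists of a graph $G$, a budget $k\le m$, and the following data.

- **(A1)** A set $M$ with $|M|\le m$ such that $H=G-M$ is chordal. We write $H+Z$ for $G[V(H)\cup Z]$.
- **(A2)** For each $x\in M$, a set $S_x\subseteq V(H)$ with $|S_x|\le m$ such that $(H+x)-S_x$ is chordal.
- **(A3)** The *principal pairs* are the pairs inside $M$ and the pairs $\{x,s\}$ with $x\in M$ and $s\in S_x$. Some are declared *forced*. Each other principal pair $\pi$ has a set $S_\pi\subseteq V(H)\setminus\pi$ with $|S_\pi|\le m$ such that $(H+\pi)-S_\pi$ is chordal. Moreover, $S_\pi\supseteq S_x\setminus\pi$ for each $x\in\pi\cap M$.
- **(A4)** A forced pair $\{x,s\}$ with $s\in S_x$ is nonadjacent.

A set $X$ is *feasible* if it meets every forced pair and $G-X$ is chordal. The question is whether there is a feasible set of size at most $k$. The vertices in the sets $S_x$ and $S_\pi$ are called *keys*. They form a set $W$ of size $O(m^3)$.

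**Lemma 1.** *In polynomial time, an instance $(G,k)$ of ChVD can be solved or transformed into an equivalent annotated instance of order $m=O(k\log^2k)$, with budget at most $k$ and $m^{O(1)}$ vertices.*

*Proof.* Assume $k\ge2$. Apply the kernel of [8], so that the algorithm of [2] has ratio $\rho=O(\log^2k)$. Put $m=3\rho k$. Run the approximation on $G$ to obtain $M$, and reject if $|M|>\rho k$.

For a set $Z$, we can run it on $H+Z$ with weight $\rho k+1$ on $Z$ and weight $1$ elsewhere. This either gives a deletion set of size at most $\rho k$ that avoids $Z$, or proves that every solution within the budget meets $Z$.

Do this first for $Z=\{x\}$, for each $x\in M$. In the first outcome we obtain $S_x$. In the second, delete $x$ and decrease the budget, rejecting if it becomes negative. Then do it for each principal pair $\pi$. In the second outcome declare $\pi$ forced. In the first, add the sets $S_x\setminus\pi$ for $x\in\pi\cap M$ to the output to obtain $S_\pi$.

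Finally, delete the edge of each forced pair $\{x,s\}$ with $s\in S_x$. This does not change the feasible sets. None of the graphs required to be chordal contains both $x$ and $s$, so (A1)–(A3) still hold. ∎

Annotations are removed as in [8].

**Observation 3.** Make every forced pair adjacent, and extend its edge to a four-vertex hole using two new vertices. The resulting graph has a chordal deletion set of size at most $k$ if and only if $G$ has a feasible set of size at most $k$.

Indeed, every hole through a new vertex contains its forced pair, so some minimum deletion set avoids the new vertices. Such a set meets every forced pair. Once it does, the new vertices lie on pendant paths.

Until Section 8, we work with an annotated instance that has $m^{O(1)}$ vertices.

## 5 Covering holes by lanes

### 5.1 Triples and terminals

A triple is *admissible* if it contains no forced pair and either lies inside $M$ or equals $\pi\cup\{t\}$, with $\pi$ an unforced principal pair and $t\in S_\pi$. There are $O(m^3)$ admissible triples, and each vertex of $M$ lies in $O(m^2)$ of them.

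A pair is *admissible* if it is an unforced principal pair or lies in an admissible triple. For a nonprincipal admissible pair $\pi$, put $S_\pi=S_x$ if $\pi\cap M=\{x\}$, and $S_\pi=\emptyset$ if $\pi\subseteq V(H)$. Then $(H+\pi)-S_\pi$ is chordal for every admissible pair.

A *link* of $\pi=\{z,z'\}$ is an induced path in $H-\pi$ whose first vertex is its only neighbor of $z$ and whose last vertex is its only neighbor of $z'$. It is *long* if it has at least two vertices.

Let $\pi$ be admissible and nonadjacent. By (C1), the first vertices of the links avoiding $S_\pi$ form a clique. In a tree model of $H$, attach a leaf $p_{zz'}$ with this clique as its bag. Attach a leaf $p_{z'z}$ for the last vertices in the same way. These leaves are called *ports*. The resulting tree $T$ has $m^{O(1)}$ nodes. For a key $t$, let $r_t$ be the node of $T_t$ closest to the root.

The *terminals* of an admissible triple $\tau$ are the ports of its nonadjacent pairs and the nodes $r_t$ for $t\in\tau\cap V(H)$. Let $F_\tau$ be the minimal subtree containing them.

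- For a key $c$, let $F_c$ be the union of the trees $F_\tau$ with $c\in\tau$.
- For $c\in M$, the *terminals of $c$* are those of all admissible triples containing $c$. Let $F_c$ be the minimal subtree containing them.

In both cases $F_\tau\subseteq F_c$ whenever $c\in\tau$.

**Lemma 2.** *In polynomial time we can compute, for each $c\in M\cup W$, a family of $(N[c]\cap V(H))$-lanes, called $c$-lanes, with $O(m^3)$ lanes in total and the following properties.*

1. *If $c\in W$, every edge of $F_c$ outside $T_c$ lies on a $c$-lane.*
2. *Let $c\in M$. Let $P$ be an induced path in $H$ whose ends lie in bags of terminals of $c$, and none of whose vertices forms a forced pair with $c$. Then every edge of $F_c$ contained in a vertex of $P-(N[c]\cup S_c)$ lies on a $c$-lane.*

*Proof.* Let $c\in W$ and $c\in\tau$. The edges of $F_\tau$ outside $T_c$ form $O(1)$ subtrees. A vertex of $N[c]$ containing an edge of such a subtree contains its node closest to $T_c$. Observation 2 gives $O(1)$ lanes per triple.

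Now let $c\in M$, and consider the components $D$ of $H-N(c)-S_c$. By (C1), the set $N_H(D)\setminus S_c$ is a clique inside $N(c)$. Call $(s,D)$ *critical* if $s\in S_c\cap N_H(D)$, the pair $\{c,s\}$ is not forced, and $s$ is nonadjacent to some other vertex $q_D\in N_H(D)$.

We claim that each $s$ lies in at most $2m+1$ critical pairs. By (C3), different components give different vertices $q_D$, so at most $m$ of them have $q_D\in S_c$. For each remaining $D$, the set $D\cup\{q_D\}$ contains a long link of $\{c,s\}$ starting at $q_D$. These links are disjoint.

Suppose that two of them avoid $S_{\{c,s\}}$. Then $c$ and $s$ are nonadjacent, and the first vertices of the two links are adjacent by (C1). Observation 1, applied at $s$, gives a hole in $H$. Hence at most $m+1$ links remain, which proves the claim.

Call $D$ *relevant* if it lies in a critical pair or meets the bag of a terminal of $c$. A bag meets at most one component, so there are $O(m^2)$ relevant components.

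Let $v$ be a vertex of $P-(N[c]\cup S_c)$, and let $D$ be its component. The maximal subpath of $P$ in $D$ through $v$ either contains an end of $P$ or is bounded by two nonadjacent vertices of $N_H(D)$. In the latter case one of these two lies in $S_c$. In both cases $D$ is relevant.

It therefore suffices to cover $F_c\cap\bigcup_{v\in D}T_v$ for each relevant $D$. These subtrees are disjoint, so they have $O(m^2)$ leaves in total. A vertex of $N(c)$ containing an edge of such a subtree lies in $N_H(D)$. By (A4), the vertices of $N_H(D)\cap N(c)$ that form no critical pair with $D$ are a clique, so they contain a common node. Observation 2 gives $O(m^2)$ lanes for $c$. ∎

### 5.2 Spans of vertices on a hole

**Lemma 3.** *Let $C$ be a hole containing no forced pair, and let $v\in V(C)\cap V(H)$ be a vertex that is not a key. There is a path $\Pi_v\subseteq T_v$ with at least one edge and the following properties.*

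1. *The two ends of $\Pi_v$ correspond to the two neighbors $a$ of $v$ on $C$. The end for $a$ is a node of $T_a$ if $a\in V(H)$, and a port with bag inside $N(a)$ if $a\in M$.*
2. *For $u=v$, there is $c\in V(C)\setminus N[u]$ such that $\Pi_v$ is covered by $c$-lanes. If both neighbors of $v$ on $C$ lie in $H$, this also holds when $u$ is either of them.*

*Proof.* Let $P$ be the maximal subpath of $C$ in $H$ containing $v$. Let $x,x'\in M$ precede and follow it; possibly $x=x'$. We choose a terminal on each side of $v$.

We use the following notation. Suppose that $t$ is a key on $P$, that $\{x,t\}$ is admissible, and that $P$ avoids $S_x$ up to and including $t$. Put $\alpha(x,t)=r_t$ if $t$ is the first vertex of $P$, and $\alpha(x,t)=p_{xt}$ otherwise. In the latter case, the bag of this port contains the first vertex of $P$.

**Case 1: $P$ meets $S_x$, and its first vertex $s\in S_x$ comes after $v$.** Let $\pi=\{x,s\}$, and let $Q$ be the part of $P$ before $s$.

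- Suppose $Q$ meets $S_\pi$, first in $t$. Take $\tau=\pi\cup\{t\}$ and the terminals $\alpha(x,t)$ and $r_s$.
- Suppose $Q$ avoids $S_\pi$. Then $\pi$ is nonadjacent, and $C$ has a vertex in $M\setminus\pi$ or in $S_\pi$. Adding this vertex to $\pi$ gives an admissible triple $\tau$, by (A3). Take the terminals $p_{xs}$ and $r_s$.

The same argument applies with the two sides exchanged. Assume from now on that Case 1 holds on neither side.

**Case 2: $x=x'$.** Then $P$ meets $S_x$, and $v$ lies between its first and last vertices $s,s'$ in $S_x$. Take $\tau=\{x,s,s'\}$ and the terminals $r_s,r_{s'}$.

**Case 3: $x\ne x'$ and $P$ avoids $S_\pi$, where $\pi=\{x,x'\}$.** Then $\pi$ is nonadjacent. Extend it to an admissible triple $\tau\subseteq V(C)$ as in Case 1, and take the two ports of $\pi$.

**Case 4: $x\ne x'$ and $P$ meets $S_\pi$, where $\pi=\{x,x'\}$.** If $P$ meets $S_x$, take $r_s$ for its first such vertex $s$, which precedes $v$. Otherwise take $\alpha(x,t)$ for its first vertex $t\in S_\pi$. Choose the other terminal symmetrically. Both are terminals of $x$ and of $x'$.

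In every case, regard each chosen port as a dummy vertex whose subtree is that leaf. The part of $P$ between the chosen terminals, together with these dummies, is an induced path with $v$ in its interior. Let $\Pi_v$ be the path given by (T2). It satisfies the first property and lies between the chosen terminals.

In Cases 1–3, we have $\tau\subseteq V(C)\setminus\{v\}$. The set $N[u]\cap V(C)$ has three vertices and contains $v$, so some $c\in\tau$ lies outside it. In Case 4, the path $P$ has at least two vertices, so $u$ is nonadjacent to some $c\in\{x,x'\}$. In all cases $\Pi_v\subseteq F_c$.

If $c$ is a key, then no edge of $\Pi_v$ lies in $T_c$, by (T2) or because $c$ is nonadjacent to $v$. If $c\in M$, then $v\notin N[c]\cup S_c$. Lemma 2 now gives the second property. ∎

## 6 Reducing nonlocal vertices

The following construction applies to any family of $O(m^3)$ lanes and $O(m^3)$ prescribed nodes.

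By heavy-path decomposition [11], partition $E(T)$ into paths, called *strands*, so that each path of $T$ splits into $O(\log m)$ pieces lying in single strands. Cut the lanes accordingly. Let $T^\circ$ be the minimal subtree containing the prescribed nodes and the ends of the lanes. *Mark* these nodes and the branch nodes of $T^\circ$.

A *segment* is a subpath of a lane between consecutive marked nodes. There are $O(m^3\log m)$ lanes and segments. A vertex is *local* if it contains a node of a segment but no marked node. A nonlocal vertex containing an edge of a segment contains an end of that segment.

Given an integer $h$, we *select* vertices as follows, taking all candidates when there are fewer than $h$.

- For each $I$-lane $\lambda$, consider the vertices outside $I$ that contain its first node. Let $U_\lambda$ consist of $h$ of them that reach farthest along $\lambda$.
- For each segment, and each ordering $p,q$ of its ends, consider the vertices containing $q$ but not $p$. Select $h$ that reach farthest towards $p$, and $h$ that reach farthest along the strand in the opposite direction.

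Let $U_\Gamma$ be the set selected for the lanes and segments in the strand $\Gamma$. Then
$$\sum_\Gamma|U_\Gamma|=O(hm^3\log m).\tag{1}$$

**Lemma 4.** *Let $e$ be an edge of an $I$-lane $\lambda\subseteq\Gamma$. Consider the vertices of $\operatorname{adh}(e)$ that belong to $U_\lambda$, or that belong to $U_\Gamma$ and miss the first node of $\lambda$. They lie outside $I$. Either there are at least $h$ of them, or they include all nonlocal vertices of $\operatorname{adh}(e)\setminus I$.*

*Proof.* They lie outside $I$ by the definitions of $U_\lambda$ and of a lane. Let $v\in\operatorname{adh}(e)\setminus I$ be nonlocal and not among them. If $v$ contains the first node of $\lambda$, then $h$ vertices of $U_\lambda$ contain $e$.

Otherwise, let $q$ be the first marked node of $\lambda$ contained in $v$, and let $p$ be the preceding marked node. The edge $e$ lies between $p$ and $q$, or beyond $q$. In either case $h$ vertices selected for $p,q$ contain $e$. They miss $p$, and hence the first node of $\lambda$. ∎

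For the kernel, we apply this construction to the lanes of Lemma 2, with $h=k+1$. The prescribed nodes are the ports and all nodes $r_t$.

Each reduction below deletes a non-key vertex of $H$ or contracts an edge between two such vertices. This preserves (A1)–(A4), and it turns yes-instances into yes-instances. So only the converse implication needs proof. We always apply the first applicable reduction and then recompute the model and the lanes.

**Reduction 1.** Delete a vertex of $H$ that is not a key, not local, and not selected.

To see that this is safe, let $v$ be the deleted vertex, and let $X$ be feasible for $G-v$ with $|X|\le k$. Suppose that $G-X$ has a hole $C$. It contains $v$ and no forced pair. Take $\Pi_v$ and $c$ from Lemma 3 with $u=v$.

By Lemma 4, every edge of $\Pi_v$ lies in $k+1$ selected vertices outside $N[c]$. Choose one outside $X$ for each edge. By (T1), the chosen vertices connect the two neighbors of $v$ on $C$. Observation 1, applied at $c$, gives a hole in $G-v-X$, a contradiction.

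## 7 Reducing a single segment

Assume that Reduction 1 does not apply. Then every subtree $T_v$ meets $T^\circ$, and two subtrees that meet do so inside $T^\circ$. We may thus replace $T$ by $T^\circ$. Each local vertex becomes a subpath of the interior of a segment.

Fix a segment $\Sigma$ in a strand $\Gamma$, and draw it from left to right. Let $\mathcal L$ be its set of local vertices, and put $L_e=\mathcal L\cap\operatorname{adh}(e)$. For edges $e,f$ of $\Sigma$, let $D(e,f)$ be the set of vertices of $U_\Gamma$ containing exactly one of them, and put $d(e,f)=|D(e,f)|$.

Each vertex of $U_\Gamma$ contains a prefix or a suffix of the edges of $\Sigma$. Hence $d$ is additive along $\Sigma$. Let $N_\Sigma$ be its value on the first and last edges.

### 7.1 Holes through the segment

Let $C$ be a hole that meets $\mathcal L$ and contains no forced pair. Local vertices are not keys and lie in no port. By Lemma 3, their neighbors on $C$ lie in $H$.

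A maximal subpath $R$ of $C$ in $\mathcal L$ is therefore bounded by vertices $l,r$ of $H$, each containing an end of $\Sigma$. They are distinct and nonadjacent, since $C\not\subseteq H$. Let $l$ contain the left end and $r$ the right end.

There is only one such subpath $R$. A second one would be bounded by vertices equal or adjacent to $l$ and $r$, and would close a cycle of $C$ inside $H$.

The *window* of $C$ consists of the edges of $\Sigma$ contained in neither $l$ nor $r$. It is covered by $R$. A vertex $c\in V(C)$ is a *guard* if $\Sigma$ lies on a $c$-lane. By the definition of a lane, $N[c]$ then avoids every set $L_e$, and in particular avoids $R$. Applying Lemma 3 to the ends of $R$ shows:
$$\text{for each }u\in\{l,r\}\text{ there is a guard }c\text{ with }u\notin N[c].\tag{2}$$

### 7.2 Minimum solutions make two cuts

A pair $i,j$ of possibly equal edges of $\Sigma$ *covers* the vertices of $L_i\cup L_j$. It is *good* if, for every edge $p$ of $\Sigma$,
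$$|L_i\cup L_j|\le|L_p\cup L_j|+d(i,p),\qquad |L_i\cup L_j|\le|L_i\cup L_p|+d(j,p),\tag{G1}$$
$$|L_i\cup L_j|\le|L_p|+d(i,p)+d(j,p).\tag{G2}$$

**Lemma 5.** *Let $X$ be a minimum feasible set with $|X|\le k+1$ and $X\cap\mathcal L\ne\emptyset$. Then $X\cap\mathcal L=L_i\cup L_j$ for some good pair $i,j$.*

*Proof.* Put $X_0=X\setminus\mathcal L$. This set meets all forced pairs. The graph $G-X_0$ has a hole, and each of its holes meets $\mathcal L$.

A *demand* consists of a hole $C$ of $G-X_0$, a guard $c$ of $C$, and a $c$-lane containing $\Sigma$. It is *rightward* or *leftward* according to the direction of this lane. An edge $e$ *serves* the demand if $e$ lies in the window and $\operatorname{adh}(e)\setminus N[c]\subseteq X$. Every demand is served by some edge. Otherwise we could replace $R$ using (T1), and Observation 1 would give a hole in $G-X$.

Let $i$ be the rightmost edge serving a rightward demand. By the definition of a lane, $X$ contains every vertex of $\operatorname{adh}(i)$ that misses the left end of $\Sigma$.

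We claim that $i$ serves every rightward demand. Consider one, served by an edge $e$ at or to the left of $i$. A vertex of $\operatorname{adh}(i)\setminus N[c]$ containing the left end also contains $e$. So $\operatorname{adh}(i)\setminus N[c]\subseteq X$. The vertex $r$ is outside $X$ and misses the left end, so it does not contain $i$. Hence $i$ lies in the window, proving the claim.

Symmetrically, one edge $j$ serves all leftward demands. If only one direction occurs, take $i=j$. Note that $L_i\cup L_j\subseteq X$.

For an edge $p$, consider
$$X'=X_0\cup L_p\cup D(i,p)\cup Z,\qquad\text{where }Z=L_j\text{ or }Z=D(j,p).$$
We show that $|X'|\ge|X|$. Otherwise $|X'|\le k$, and $G-X'$ has a hole $C$. Some vertex $u$ of $R\cup\{l,r\}$ contains $p$. Since $L_p\subseteq X'$, we have $u\in\{l,r\}$.

By (2), choose a guard $c$ with $u\notin N[c]$. The resulting demand is served by some $g\in\{i,j\}$. If $Z=L_j$, then $j$ is not in the window, so $g=i$. Thus $D(g,p)\subseteq X'$ for either choice of $Z$.

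Every vertex of $U_\Gamma\cap\operatorname{adh}(p)$ outside $N[c]$ lies in $D(g,p)$ or in $\operatorname{adh}(g)\setminus N[c]$. It therefore lies in $X'$. As $|X'|\le k$, Lemma 4 shows that $u$ is one of these vertices. This contradicts $u\notin X'$.

The inequality $|X'|\ge|X|$ and its symmetric version give (G1) and (G2). Taking $p=i$ and $Z=L_j$ gives $X\cap\mathcal L=L_i\cup L_j$. ∎

**Reduction 2.** Delete a vertex $u\in\mathcal L$ that is covered by no good pair.

**Reduction 3.** Contract an edge between $u,w\in\mathcal L$ if no good pair covers both.

Suppose that $G$ is a no-instance but the reduced instance has a feasible set $X$ with $|X|\le k$. For Reduction 2, the set $X\cup\{u\}$ is a minimum feasible set of $G$, contradicting Lemma 5.

For Reduction 3, let $z$ be the new vertex. If $z\in X$, then $(X\setminus\{z\})\cup\{u,w\}$ contradicts Lemma 5 in the same way. If $z\notin X$, then $G-X$ has a hole, and it contains $u$ or $w$. Take a guard $c$ of this hole. Since Reduction 2 does not apply, both $u$ and $w$ contain an edge of $\Sigma$, so neither lies in $N[c]$. Observation 1, applied at $c$ after the contraction, gives a hole avoiding $X$. Hence both reductions are safe.

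### 7.3 The size of a reduced segment

**Lemma 6.** *If no reduction applies, then $|\mathcal L|=O(N\log(N+2))$, where $N=N_\Sigma$.*

*Proof.* Let $e_1$ be the leftmost edge and put $\varphi(e)=d(e_1,e)\in\{0,\dots,N\}$. Consider a good pair $i,j$, with $i$ at or to the left of $j$. If $\varphi(i)=\varphi(j)$, then (G2) gives $L_i=L_j$. Otherwise its *type* is the smallest dyadic interval of integers $J$ containing $\varphi(i)$ and $\varphi(j)$. The types that occur satisfy
$$\sum_J|J|=O(N\log(N+2)).$$

For a type $J$, let $\mu_J$ be the node of $\Sigma$ at which $\varphi$ passes from the lower half of $J$ to the upper half. Every pair of type $J$ has one edge on each side of $\mu_J$. Let $a_J$ and $b_J$ be the leftmost and rightmost edges occurring in such pairs. A vertex of $\mathcal L$ is *special for $J$* if it contains $\mu_J$, is covered by a pair of type $J$, and misses $a_J$ or $b_J$.

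*At most $16|J|$ vertices are special for $J$.* Put $a=a_J$, and let $a,a'$ be a pair of type $J$. Among the edges of such pairs, let $f$ and $f'$ be the closest to $\mu_J$ on its left and right. A special vertex missing $a$ lies in $L_f\setminus L_a$ or in $L_{f'}\setminus L_a$. By (G2),
$$|L_a\setminus L_{a'}|\le2|J|\qquad\text{and}\qquad|L_f|,|L_{f'}|\le|L_a|+2|J|.$$
Both $L_f$ and $L_{f'}$ contain $L_a\cap L_{a'}$. So each has at most $4|J|$ vertices outside $L_a$. The count for $b_J$ is symmetric.

Call a vertex *ordinary* if it is special for no type, and call an edge *good* if it occurs in a good pair. Every vertex of $\mathcal L$ contains a good edge, by Reduction 2. We count the ordinary vertices by their leftmost good edge. Since $L_{e_1}=\emptyset$, condition (G2) shows that at most $2N$ vertices contain the first good edge.

Now let $g,g'$ be consecutive good edges. Let $A$ and $B$ be the sets of ordinary vertices in $L_g\setminus L_{g'}$ and $L_{g'}\setminus L_g$, respectively. We bound $|B|$.

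*No $u\in A$ is adjacent to any $w\in B$.* Otherwise some good pair $i,j$ covers both, by Reduction 3. No good edge lies in both, so $u$ contains only $i$ and $w$ contains only $j$. The pair therefore has a type $J$. One of $u,w$ contains $\mu_J$, and that vertex is special, a contradiction.

Assume $B\ne\emptyset$. Let $p$ be the edge just left of the leftmost node contained in a vertex of $B$. It lies between $g$ and $g'$, possibly equals $g$, and is contained in no vertex of $A\cup B$. Let $s(g)$ count the special vertices whose rightmost good edge is $g$. Then $|L_p\setminus L_{g'}|\le s(g)$.

Choose a good pair $g',g''$. If no vertex of $B$ contains $g''$, then (G1) gives
$$|B|\le s(g)+d(g,g').$$
Otherwise some $w\in B$ contains $g''$, which is then at or to the right of $g'$. Now (G2) gives
$$|B|\le s(g)+2d(g,g')+d(g',g'').$$
If the last term is positive, the pair has a type $J$, and $w$ contains $\mu_J$. Being ordinary, $w$ contains the good edge $a_J$. Hence $a_J=g'$. The last term is thus at most $|J|$, and each type is charged at most once.

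Summing over consecutive good edges proves the lemma. ∎

## 8 Kernelization algorithm

*Proof of Theorem 1.* Apply Lemma 1, and then Reductions 1–3 exhaustively. Each step takes polynomial time and removes a vertex.

Every remaining vertex lies in $M\cup W$, is selected, or is local. A vertex of $U_\Gamma$ contributes to $N_\Sigma$ for at most two segments of $\Gamma$. By (1),
$$\sum_\Sigma N_\Sigma=O(km^3\log m).$$
By Lemma 6, the reduced instance has $O(km^3\log^2m)$ vertices. Observation 3 removes the annotations at the cost of $O(m^2)$ further vertices. With $m=O(k\log^2k)$, the total is $O(k^4\log^8k)$. ∎

## 9 Compression

We record a short *summary* of the reduced annotated instance and show that it determines the answer. We use the full tree model and the lanes of Section 5.

### 9.1 The summary

Put $K=k+3m$. For an admissible pair $\pi$, let $Q_\pi$ be the set of its common neighbors in $H$. An edge $e$ of $T$ is *blocked by* a set $I$ if $\operatorname{adh}(e)\subseteq I$.

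If $\pi$ is nonadjacent, then $Q_\pi\setminus S_\pi$ is a clique. Let $F_\pi$ be the minimal subtree containing the root, a node whose bag contains this clique, the two ports of $\pi$, and, if $\pi$ is principal, all $r_t$ with $t\in S_\pi$. By Observation 2, partition $F_\pi$ into $(Q_\pi\setminus S_\pi)$-lanes. Over all pairs this adds $O(m^3)$ lanes.

The summary consists of the following.

- **(S1)** The budget, the vertex set, $M$, the forced pairs, the sets $S_x$ and $S_\pi$, the tree $T$, the ports, the nodes $r_t$, and all lanes. We record the adjacency of every admissible pair. For each unforced principal $\pi$ and $t\in S_\pi$, we record the adjacency of $t$ to $\pi$ and to each $c$ with $\pi\cup\{c\}$ admissible.
- **(S2)** For each unforced principal $\pi$ and distinct $t,t'\in(S_\pi\cup\pi)\cap V(H)$, whether they are adjacent and, if not, the minimal path between $T_t$ and $T_{t'}$. For $x\in M$ and $s\in S_x\setminus N(x)$, the subtree $T_s\cap F_x$, given by its $O(m^2)$ leaves.
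- **(S3)** For each admissible triple $\pi\cup\{c\}$ with $\pi$ nonadjacent, a list of the $K+1$ vertices of $Q_\pi\setminus N[c]$ whose subtrees come closest to the root, or of all of them if there are fewer. We record their highest nodes.
- **(S4)** Data determining, for each $I$-lane, each of its edges, and each $Y$ with $|Y|\le K$, whether that edge is blocked by $I\cup Y$.

For (S4), apply the construction of Section 6 to all these lanes, with $h=K+1$. Record the sets $U_\lambda$, the intersection with $\Gamma$ of the subtree of each vertex of $U_\Gamma$, and the intersection with $T^\circ$ of the subtree of each local vertex. Each intersection is a path, and Lemma 4 shows that this information suffices.

An instance with $n$ vertices thus has a summary of $O((n+m^4\log m)\log m)$ bits. For the reduced instance this is $O(k^4\log^{10}k)$.

**Lemma 7.** *Let annotated instances $G^1$ and $G^2$ have the same summary. If $X$ is feasible for $G^2$ and $|X|\le k$, then $X$ is feasible for $G^1$.*

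Theorem 2 follows, with the set of summaries of yes-instances as the target language. The rest of this section proves Lemma 7.

### 9.2 Transferring paths

All pairs and triples below avoid $X$, so they contain no forced pair. Put $X_H=X\cap V(H)$. For $Y\subseteq V(H)$, write $G^i[Z,Y]$ for the subgraph of $G^i$ induced by $Z\cup(V(H)\setminus Y)$.

A set $Y\subseteq V(H)$ is *suitable* for an admissible pair $\pi$ if it contains $(X\cup\pi)\cap V(H)$, has size at most $k+2m$, and contains $S_\pi$ when $\pi$ is not principal. Given such a set, a *tunnel* of $\pi$ is a component of $H-Y-Q_\pi$ that sees both vertices of $\pi$.

The *top* of a connected set is the highest node contained in one of its vertices. Different components of $H-I$ have different tops. The top of the component of $v$ is found by walking from any node of $T_v$ towards the root until the next edge is blocked by $I$.

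**Claim 1.** *Let $\pi$ be nonadjacent and $Y$ suitable. The same edges of $F_\pi$ are blocked by $Q_\pi\cup Y$ in both graphs. For $t\in S_\pi\setminus(Y\cup Q_\pi)$, its component in $H-Y-Q_\pi$ has the same top in both graphs. If one graph has a long link avoiding $Y\cup S_\pi$, so does the other, in a tunnel with the same top.*

*Proof.* Apply (S4) to $Y\cup(Q_\pi\cap S_\pi)$, and walk up from $r_t$. A long link avoiding $Y\cup S_\pi$ exists exactly when no edge between the ports is blocked by $Q_\pi\cup S_\pi\cup Y$. This too is determined by (S4), and the top is found by walking up from a port. ∎

**Claim 2.** *Let $Y\supseteq X_H$ and $|Y|\le K$.*

1. *Let $\pi$ be principal, $x\in\pi\cap M$, and $t,t'\in((S_\pi\cup\pi)\cap V(H))\setminus X$. If one graph has an induced $t$–$t'$ path in $H$ with interior outside $Y\cup N(x)$, so does the other.*
2. *Let $\pi\cup\{c\}$ be admissible and $\pi$ nonadjacent. If one graph has a link of $\pi$ avoiding $Y\cup S_\pi\cup N[c]$, the other has a link avoiding $Y\cup N[c]$.*

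*Proof.* In the first statement put $c=x$. By (S2), we may assume that $t,t'$ are distinct and nonadjacent. Consider the minimal path between their subtrees, which is the same in both graphs. In the second statement consider the path between the ports.

This path lies in $F_c$. Each of its edges is contained in a vertex $v$ of the given path with $v\notin Y\cup N[c]$. If $c\in M$ and $v\in S_c$, then $v$ contains the edge in both graphs by (S2). Otherwise the edge lies on a $c$-lane by Lemma 2, and (S4) applies. So in the other graph no edge of the path is blocked by $Y\cup N[c]$. Now use (T1). ∎

**Claim 3.** *Let $\pi=\{z,z'\}$, and suppose that $G^i[\{z\},Y]$ and $G^i[\{z'\},Y]$ are chordal. Let $P$ be a long link in a tunnel $D$ of $G^i$. Every vertex of $Q_\pi\setminus Y$ seen by $D$ is adjacent to all of $P$. No long link in $D$ is anticomplete to $P$.*

*Proof.* Let $a,a'$ be the first and last vertices of $P$. Let $E$ be the component of $H-Y-N(z)$ containing $P-a$. Let $E'$ be the component of $H-Y-N(z')$ containing $P-a'$.

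By (C1), a vertex $w\in N_H(E)\setminus Y$ equals $a$ or is adjacent to it. So either $w\in E'$, or $w\in Q_\pi$. In the latter case $w$ is also adjacent to $a'$ by (C1), and to all of $P$ by (C2). Together with the symmetric argument, this gives $D=E\cup E'$ and the first statement.

Another long link in $D$ starts outside $E$, and hence in $E'$. By (C1), its last vertex equals $a'$ or is adjacent to it. ∎

### 9.3 Pairs and triples

Call a nonadjacent admissible pair $\pi$ *settled for $Y$* if $Y$ is suitable, $G^1[\pi,Y]$ is chordal, and the tunnels of $\pi$ have the same tops in both graphs. The graph $G^2[\pi,Y]$ is chordal in any case.

**Claim 4.** *Let $\pi$ be nonadjacent and $Y$ suitable, and suppose that the tunnels have the same tops in both graphs. Let $c\notin X$ be a common neighbor of $\pi$ in $G^1$, such that $\pi\cup\{c\}$ is admissible or $c\in Q_\pi\setminus Y$. Then every tunnel of $G^1$ sees $c$.*

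*Proof.* Suppose that a tunnel $D$ does not see $c$. Take a long link $P$ in the tunnel of $G^2$ with the same top.

Suppose first that $P$ contains some $t\in S_\pi$. By Claim 1 we have $t\in D$, so $t$ and $c$ are nonadjacent in $G^1$. If $\pi\cup\{c\}$ is admissible, they are nonadjacent in $G^2$ by (S1). Otherwise the list (S3) for $\pi\cup\{t\}$ contains a vertex outside $Y$. In both cases $G^2-X$ has a common neighbor of $\pi$ that is nonadjacent to $t$, contrary to (C2).

Suppose now that $P$ avoids $S_\pi$. By Claim 1, the tunnel $D$ contains a link avoiding $S_\pi$. It forms a hole with $\pi$ and $c$. If $c\in Q_\pi\setminus Y$, this forces $c\in S_\pi$, so $\pi\cup\{c\}$ is admissible in either case. By Claim 2, the graph $G^2-X$ has a link avoiding $N[c]$, again contrary to (C2). ∎

For a triple $\tau$, let $O_\tau$ be the set of vertices of $H$ adjacent to all of $\tau$.

**Claim 5.** *Let $\tau=\{z,z',c\}$ be admissible, with $z,z'$ nonadjacent and $\tau\cap V(H)\subseteq Y$. Suppose that all its nonadjacent pairs are settled for $Y$. If in one graph a component of $H-Y-O_\tau$ sees $z$ and $z'$ but not $c$, the same holds in the other graph.*

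*Proof.* Put $\pi=\{z,z'\}$. By (C3), at most one component sees both vertices of $\pi$. We first show that its existence and its top agree in the two graphs.

Suppose that the list (S3) has a vertex outside $Y$, and take a highest one, $v$. The component in question is that of $v$. Above $T_v$, an edge is blocked by $O_\tau\cup Y$ exactly when it is blocked by $Q_\pi\cup Y$. These edges lie in $F_\pi$, so Claim 1 determines the top.

If there is no such vertex, then $O_\tau\setminus Y=Q_\pi\setminus Y$. The component is then a tunnel, and we use that $\pi$ is settled.

The same reasoning applies to every nonadjacent pair of $\tau$. So if $c$ is nonadjacent to $z$ or $z'$, comparing tops determines whether the component sees $c$.

If $c$ is adjacent to both, no component as in the claim exists. For $G^2$ this follows from (C2). In $G^1$, such a component would either be a tunnel, contrary to Claim 4, or meet $Q_\pi\setminus N[c]$. In the latter case (S3) gives a four-vertex hole in $G^2-X$. ∎

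**Claim 6.** *Let $Y$ be suitable for an admissible pair $\pi=\{z,z'\}$, and let $G^1[\{z\},Y]$ and $G^1[\{z'\},Y]$ be chordal. Suppose that, for every $t\in S_\pi\setminus Y$, all nonadjacent pairs of $\pi\cup\{t\}$ are settled for $Y\cup S_\pi$. Then $G^1[\pi,Y]$ is chordal. If $\pi$ is nonadjacent, it is settled for $Y$.*

*Proof.* Let $D$ be a tunnel in either graph. We find a tunnel in the other graph, with the same top if $\pi$ is nonadjacent. If $D$ contains a link avoiding $S_\pi$, then $\pi$ is nonadjacent and Claim 1 applies.

Otherwise take a link $P$ in $D$, with first and last vertices $t,t'$ in $S_\pi$. Here $\pi$ is principal. Put $\tau=\pi\cup\{t\}$.

If $t$ is not adjacent to $z$, let $E$ be the component of $H-(Y\cup S_\pi)-O_\tau$ containing the part of $P$ before $t$. By Claim 3, every vertex of $Q_\pi\setminus Y$ seen by $D$ lies in $O_\tau$. Hence $E\subseteq D$. So $E$ sees $z$ and $t$, but it does not see $z'$, by our assumption on $D$. Claim 5 gives such a component in the other graph, and it avoids $Q_\pi$.

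Thus in the other graph $z$ is joined to $t$ outside $Y\cup Q_\pi$. The same holds for $z'$ and $t'$. Claim 2 joins $t$ to $t'$ outside $Y\cup Q_\pi$. So $t$ lies in a tunnel there. If $\pi$ is nonadjacent, its top is that of $D$, by Claim 1.

A hole of $G^1[\pi,Y]$ must contain both $z$ and $z'$. If they are adjacent, it gives a tunnel in $G^1$, hence one in $G^2$, and hence a hole in $G^2-X$. If they are nonadjacent, it consists of $\pi$ and two anticomplete links. There are three cases.

- Both links are long. By Claim 3 they lie in different tunnels. Then $G^2$ has two tunnels, contrary to (C3).
- Exactly one is long. By Claim 3 its tunnel does not see the other link, contrary to Claim 4.
- Both are single vertices. One of them, say $t$, lies in $S_\pi$. The list (S3) for $\pi\cup\{t\}$ gives a four-vertex hole in $G^2-X$. ∎

**Claim 7.** *Let $Z$ avoid $X$, and let $Y\supseteq(X\cup Z)\cap V(H)$. Let $C$ be a hole of $G^1[Z,Y]$ with the fewest vertices in $Z$, and suppose it has at least three. Let $z_1,z,z_2$ be consecutive among these. Suppose that $\tau=\{z_1,z,z_2\}$ is admissible and its nonadjacent pairs are settled for $Y$. Then $G^2[\tau,Y]$ has induced paths from $z$ to $z_1$ and to $z_2$ whose second vertices are distinct and nonadjacent.*

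*Proof.* The vertices of $Z$ divide $C$ into *arcs*, each including its two ends. Work in $G^1[Z,Y]$. Call a connected set $R\subseteq V(H)\setminus Y$ *wide* if $N[R]\cap V(C)$ lies in no single arc.

For a wide set, $V(C)\subseteq N[R]$. Otherwise take $c\in V(C)\setminus N[R]$, and follow $C$ from $c$ in both directions until reaching $N[R]$. The remaining part of $C$ has a vertex of $Z$ in its interior. Replacing that part by $R$ and applying Observation 1 at $c$ gives a hole with fewer vertices in $Z$.

We show that a minimal wide set $R$ is a single vertex. Otherwise there are distinct $q,q'\in R$ such that $R-q$ and $R-q'$ are connected. Neither is wide, so two arcs containing their neighborhoods on $C$ cover $C$. A third arc is then a single edge. One end of this edge has $q$ as its only neighbor in $R$, and the other has $q'$ as its only neighbor in $R$. This gives a hole with only two vertices in $Z$, a contradiction.

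Hence every wide set meets $O_\tau$, and no component of $H-Y-O_\tau$ in $G^1$ sees all of $\tau$.

If $z$ and $z_1$ are adjacent, use their edge as the first path. Otherwise the interior of their arc lies in a component that sees $z,z_1$ but not $z_2$. By Claim 5, $G^2$ has such a component, and we take a path through it. Treat $z_2$ in the same way.

The second vertices are nonadjacent because the two components are different, and neither sees the end of the other path. If both paths are edges, then $z_1,z_2$ are nonadjacent because $C$ is a hole. ∎

### 9.4 Proof of Lemma 7

We proceed in five steps.

**Step 1.** Every nonadjacent admissible pair $\pi$ is settled for every suitable $Y\supseteq S_\pi$. This is Claim 6 with an empty hypothesis on $t$.

**Step 2.** Let $\pi=\{x,s\}$ with $s\in S_x$, and let $Y\supseteq X_H\cup S_x$ with $|Y|\le k+m$. Each $t\in S_\pi\setminus Y$ lies outside $S_x$. So Step 1 supplies the hypothesis of Claim 6. Thus $G^1[\pi,Y]$ is chordal, and $\pi$ is settled for $Y$ if it is nonadjacent.

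**Step 3.** For $x\in M\setminus X$, the graph $G^1[\{x\},X_H]$ is chordal. Otherwise put $Z=\{x\}\cup(S_x\setminus X)$ and $Y=X_H\cup S_x$, and take a hole with the fewest vertices in $Z$. By (A2) and Step 2, it contains $x$ and at least two vertices of $S_x$. Let $s,s'$ be the nearest ones on the two sides of $x$.

By Steps 1 and 2, Claim 7 applies to $s,x,s'$. By Claim 2, the vertices $s,s'$ are also joined in $G^2-X$ by a path with interior outside $N[x]$. Observation 1, applied at $x$, gives a hole in $G^2-X$.

**Step 4.** Let $\pi=\{x,x'\}\subseteq M\setminus X$ and $Y=X_H$. For $t\in S_\pi\setminus Y$, the nonadjacent pairs of $\pi\cup\{t\}$ are settled for $Y\cup S_\pi$. This follows from Step 2 for $\{x,t\}$ with $t\in S_x$, likewise for $x'$, and from Step 1 otherwise. By Step 3 and Claim 6, the graph $G^1[\pi,X_H]$ is chordal, and $\pi$ is settled for $X_H$ if it is nonadjacent.

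**Step 5.** Suppose that $G^1-X$ has a hole, and take one with the fewest vertices in $M$. It has at least three, by Steps 3 and 4.

Fix a perfect elimination ordering of $G^2-X$, that is, one in which the later neighbors of each vertex form a clique [7]. Let $z$ be the earliest vertex of $M$ on the hole. Apply Claim 7 at $z$, with $Z=M\setminus X$ and $Y=X_H$.

The earliest vertex of an induced path is one of its ends. So the second vertices of both paths come after $z$, and are therefore equal or adjacent. This contradiction proves Lemma 7, and with it Theorem 2. ∎

## 10 Lower bound

We use the following consequence of the cross-composition theorem of Bodlaender, Jansen and Kratsch [3]. Suppose that the OR of $t$ instances of Clique, all with $n$ vertices and the same target, can be expressed in polynomial time as one instance of a problem with parameter $t^{1/3}n^{O(1)}$. Then that problem has no compression of size $O(k^{3-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

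*Proof of Theorem 3.* By repeating instances, assume $t=s^3$. Denote the graphs by $G_{\alpha\beta\gamma}$, for $\alpha,\beta,\gamma\in[s]$. They have vertex set $[n]$ and target $q\le n$.

Put $U=[q]\times[n]$. Call $(i,u)$ and $(j,w)$ *compatible in $G_{\alpha\beta\gamma}$* if $i=j$ and $u=w$, or if $i\ne j$ and $uw$ is an edge of that graph.

Create vertices $a_{\alpha,\xi}$, $b_\beta$, $y_{\gamma,\xi}$ and $v_{\alpha,\beta,\xi}$, for $\alpha,\beta,\gamma\in[s]$ and $\xi\in U$. Any two $b$-vertices form a forced pair. Two $a$-vertices, or two $y$-vertices, form a forced pair if their first indices differ or their elements of $U$ have the same first coordinate. The edges are as follows.

- The $y$-vertices form a clique and are adjacent to all $a$- and $b$-vertices.
- The vertex $v_{\alpha,\beta,\xi}$ is adjacent to $a_{\alpha,\xi}$ and $b_\beta$.
- The vertex $v_{\alpha,\beta,\xi}$ is adjacent to $y_{\gamma,\eta}$ exactly when $\xi,\eta$ are compatible in $G_{\alpha\beta\gamma}$.

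Put $k=2sqn+s-(2q+1)$, and encode the forced pairs by the gadget of Observation 3.

A set meeting all forced pairs leaves at most $q$ of the $a$-vertices, one $b$-vertex, and $q$ of the $y$-vertices. A feasible set of size at most $k$ therefore deletes no $v$-vertex. It leaves exactly vertices
$$a_{\alpha,(i,u_i)}\quad(i\in[q]),\qquad b_\beta,\qquad y_{\gamma,(j,w_j)}\quad(j\in[q])$$
among the other three families. For all $i,j$, the cycle
$$a_{\alpha,(i,u_i)},\ v_{\alpha,\beta,(i,u_i)},\ b_\beta,\ y_{\gamma,(j,w_j)}$$
must have a chord. So $(i,u_i)$ and $(j,w_j)$ are compatible. Hence $u_1,\dots,u_q$ is a clique in $G_{\alpha\beta\gamma}$.

Conversely, given such a clique, keep these vertices with $w_i=u_i$, together with all $v$-vertices. A $v$-vertex with at most one remaining neighbor among the $a$- and $b$-vertices has a clique as its neighborhood, and lies on no hole. After discarding these, we are left with a subdivided star and $q$ universal vertices. This graph is chordal.

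The construction expresses the OR of the inputs, and $k=O(t^{1/3}n^2)$. ∎

## 11 Conclusion

ChVD has a kernel with $O(k^4\log^8k)$ vertices. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, its optimal compression exponent lies in $[3,4]$.

The main remaining question is whether $k^{3+o(1)}$ bits suffice. One possible source of slack is that we retain about $k$ vertices per lane, although deleting the single vertex $c$ makes every $c$-lane unnecessary. We have not turned this into a further reduction.

The output of Theorem 2 is a summary rather than a graph. It is also open whether there is a kernel with $k^{4+o(1)}$ edges.
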